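\documentclass[12pt,preprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\makeatletter
\@addtoreset{equation}{section}
\makeatother
\renewcommand{\theequation}{\Roman{section}.\arabic{equation}}
\newcommand{\pd}{\partial}
\newcommand{\Xs}{{\rm X}}
\newcommand{\Zs}{{\rm Z}}
\newcommand{\Em}{E_{\rm mag}}
\newcommand{\result}[1]{\medskip\noindent{\bf Result #1.}\ }

\begin{document}

\title{Curved probe branes with flux on cosmological brane backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study probe branes of arbitrary shape on brane backgrounds whose warp factor is linear in time. For D-branes we allow arbitrary world-volume flux. A time-independent solution must be locally supersymmetric wherever it carries the charge of the sources and the warp factor has a transverse gradient. No such restriction holds on a static background. We then classify the probes, static or moving, on which the background exerts no force at all. A D$p$-brane with $p\le 8$ has this property if and only if it solves the flat-space equations and differs from the source brane, at each point, by an SU(2) rotation or a null rotation in Spin(1,9). Without flux the equations are integrated in terms of minimal submanifolds and harmonic morphisms. Some of the solutions admit eight supersymmetries at every point and none globally.
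\end{abstract}

\maketitle

\section{Introduction}

The harmonic function of an extremal $p$-brane can be supplemented by a term linear in time. The resulting spacetimes describe branes in an evolving universe. They were found for D3-branes by Gibbons, Lu and Pope \cite{GLP}, and have been extended to intersecting and tilted branes \cite{BSU,MOU,MUangle}. The linear term breaks supersymmetry (for the exceptional case of a null term, see \cite{MUsusy}). It is therefore not evident which branes can be added to such a spacetime without being set in motion.

Uzawa and Yoshida \cite{UY} addressed this question for flat static probes without flux, parallel or orthogonal to the sources. They arrived at the BPS intersection rules and at a vanishing velocity-independent force. On static backgrounds these rules had been obtained from the no-force condition by Tseytlin \cite{Tseytlin}. The most general classification that we know of is due to Abbaspur \cite{Abbaspur}. He treated flat probes without flux, at constant angles and velocity, on static backgrounds. For like branes he found SU(2) angles at arbitrary separation and Sp(2) angles at zero separation. Curved probes and probes with flux have been studied in special ans\"atze \cite{AbbaspurBM}, or by imposing supersymmetry from the start \cite{GPT,GKMTZ,MS,Lunin}.

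In this paper we assume neither flatness nor supersymmetry, and we keep the full Born--Infeld gauge field. There are two main results.

The first concerns a single cosmological background. A time-independent probe has to solve its equations for a whole interval of values of the warp factor. We show that this forces its angles with the sources to occur in equal pairs, wherever it carries their charge and the warp factor has a transverse gradient. This is a supersymmetric intersection rule which holds point by point. On a static background it is false.

The second is a necessary and sufficient condition for a probe to feel no force at all, with arbitrary shape, motion and flux. It is exact in the velocity and in the field strength. The rules of \cite{UY,Tseytlin} and the SU(2) angles of \cite{Abbaspur} are its flat special cases. The general solution also contains null configurations, and infinite-dimensional families of curved branes which include non-supersymmetric ones.

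We also have to amend one step of \cite{UY}. The on-shell condition is taken there to be the time independence of the probe potential. This is not a consequence of the Euler--Lagrange equations, and we give a counterexample. The intersection rules are recovered from the transverse equations, under a hypothesis that we make explicit.

Section \ref{sec:b} fixes the backgrounds. Section \ref{sec:p} treats like branes, unlike branes and D-branes with flux, in this order, and ends with examples. Section \ref{sec:c} summarizes the results and lists what is left open.

\section{Cosmological brane backgrounds}
\label{sec:b}

Write the $D$ coordinates as $x^M=(x^\mu,z^a)$. The $x^\mu$, with $x^0=t$, span the space $\Xs={\mathbb R}^{1,p_r}$ along the source branes. The $z^a$ span the transverse space $\Zs={\mathbb R}^n$, where $n=D-p_r-1$. The backgrounds are \cite{GLP,BSU,MOU}
\begin{equation}
ds^2=h^{-\gamma}\left(\eta_{\mu\nu}dx^\mu dx^\nu+h\,dz^adz^a\right),\qquad
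C_{(p_r+1)}=h^{-1}\Omega(\Xs)\,,
\end{equation}
where $\Omega(\Xs)=dx^0\wedge\cdots\wedge dx^{p_r}$ and
\begin{equation}
h=\beta_\mu x^\mu+\bar\beta+h_1(z)\,,\qquad
h_1=\sum_l\frac{M_l}{|z-z_l|^{n-2}}\,.
\label{h}
\end{equation}
There is at least one centre, the $z_l$ are distinct and $M_l\ne0$. For $n=2$ the powers are replaced by logarithms. We work away from the centres, in the region $h>0$.

For M2-, M5- and D3-branes there is no dilaton, and $\gamma=(D-p_r-3)/(D-2)$. For D$p_r$-branes with $0\le p_r\le7$ we use the string frame, in which $\gamma=1/2$ and $e^\phi=h^{(3-p_r)/4}$. In all cases the dual field strength is a constant multiple of $*_{\Zs}dh_1$.

We call a background \emph{cosmological} if $\beta_0\neq0$ and the other $\beta_\mu$ vanish. Two elementary facts will be used.

First, the rescaling $x^\mu\to h_*^{\gamma/2}x^\mu$, $z^a\to h_*^{(\gamma-1)/2}z^a$, $h\to h_*h$ preserves the form of the probe actions below, up to a constant factor. Any chosen value $h_*$ of $h$ can thus be set to one.

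Second, for a constant vector $v\ne0$ in Z, the function $v\cdot\nabla h_1$ is not constant on any open set. Indeed, it is analytic on the connected complement of the centres, and it is unbounded near each of them.

\section{Probe branes on cosmological brane backgrounds}
\label{sec:p}

The probe is a timelike $p_s$-brane of unit tension with embedding $x^M(\sigma)$, and $p_s\le D-2$. We write $T$ for its tangent space. A D-brane also carries a subcritical field strength $F$, in which a factor $2\pi\alpha'$ is absorbed. On an M5-brane the three-form is set to zero, which requires the pullback of the background four-form to vanish.

Let $L(h,\pd x,F)$ be the Lagrangian without the coupling to the dual potential. A prime denotes $\pd/\pd h$. For $w=(v,\zeta)$, with $v$ a constant vector and $\zeta$ a constant one-form, define $\pi^\alpha(w)$ by
\begin{equation}
\delta L=\pi^\alpha(w)\,\xi_\alpha\qquad\mbox{under}\qquad
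\delta(\pd_\alpha x^M)=\xi_\alpha v^M\,,\quad \delta F=\xi\wedge\zeta\,.
\label{var}
\end{equation}
The equations of motion are $E(w)=0$ for all $w$, where
\begin{eqnarray}
E(w)&=&L'\,v^M\pd_Mh-\pd_\alpha\pi^\alpha(w)+\Em(w)\,,\label{eom}\\
\Em(w)&=&\kappa\left[\left((\iota_v+\zeta\wedge)*_{\Zs}dh_1\right)\wedge e^F\right].\label{mag}
\end{eqnarray}
The bracket denotes the coefficient of $d^{p_s+1}\sigma$ in the pullback. Of the constant $\kappa$ we need only that it is nonzero for D-branes. Separating the terms in which $h$ is differentiated gives
\begin{equation}
E(w)=E_0(h;w)+\left\{L'\,v^M\pd_Mh-\pi'^\alpha(w)\,\pd_\alpha h+\Em(w)\right\}.
\label{split}
\end{equation}
Here $E_0=0$ is the equation of motion in flat space with constant $h$. The expression in braces is the force. It is linear in $\pd_Mh$.

Consider first a flat static probe without flux, for which $L=-V(h)$. For $v=\pd_t$ we have $\pi^0=-V$, so that
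\begin{equation}
E(\pd_t)=-\beta_0V'+\beta_0V'=0
\end{equation}
identically, as reparametrization invariance requires. The condition $\pd_tV=0$ of \cite{UY} is therefore not an equation of motion. For example, place two equal D3 centres at $z=(0,0,0,0,0,\pm d)$. A D7-brane along $t,x^1,x^2,z^1,\dots,z^5$ at $z^6=0$ has $V=h^{1/2}$. It is nevertheless a solution: $\pd h/\pd z^6$ vanishes on it, and all other terms are at least quadratic in the fluctuations. It has $p_r+p_s-2\bar p=6$ rather than 4, where $\bar p$ is the number of common spatial directions.

We shall use the following terms.
\begin{itemize}
\item A probe is \emph{stationary} if its shape and flux are independent of $t$. It is \emph{static} if, in addition, $F$ is purely magnetic.
\item A point of a static probe is \emph{pulled} if $\nabla h_1$ is not tangent to the projection of the probe on Z. Equivalently, there is $v\in\Zs$ with $v\cdot\pd_\alpha z=0$ and $v\cdot\nabla h_1\ne0$ at that point.
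\item A probe, with any time dependence, is \emph{force-free} if at each of its points the equations of motion hold for an open set of the parameters $(\beta_\mu,\bar\beta,z_l)$.
\end{itemize}

For a stationary probe on a cosmological background, time enters (\ref{split}) only through $h$. At a fixed spatial point the equations must then hold for an interval of $h$, with $\pd_Mh$ held fixed. This is where the time dependence of the background is used.

For a force-free probe, fix a point and a value of $h$. We can vary $\beta_\mu$ and translate all the centres together, adjusting $\bar\beta$ to keep $h$ fixed. By the second fact of Sec.~\ref{sec:b}, the coefficient of each $\pd_Mh$ in (\ref{split}) vanishes, and hence so does $E_0$. This holds for an interval of $h$.

We may thus replace $\pd_Mh$ in the force by any covector $\xi_M$. Choose $\xi\neq0$ conormal to the probe, and take $v^M=\xi_M$, $\zeta=0$. The second term of the force vanishes. So does the third, since $\iota_v*_{\Zs}\xi=0$ for this $v$. Therefore
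\begin{equation}
L'=0\,.
\label{L0}
\end{equation}
In each case below, (\ref{L0}) implies $\Em=0$ for every $\xi$. The remaining conditions are then
\begin{equation}
\pi'^\alpha(w)=0\,,\qquad E_0=0\,.
\label{pi0}
\end{equation}
Conversely, if (\ref{L0}), (\ref{pi0}) and $\Em=0$ hold for all $h>0$, the probe solves (\ref{eom}) on every background (\ref{h}).

\subsection{A curved probe $p$-brane on a cosmological $p$-brane background}
\label{sec:A}

We begin with an M2-, M5- or D3-brane without flux, on the background of the same type. With
\begin{equation}
G_{\alpha\beta}(h)=\pd_\alpha x^\mu\pd_\beta x_\mu+h\,\pd_\alpha z^a\pd_\beta z^a\,,\qquad
P(h)=-\det G(h)\,,\qquad J=\det(\pd_\alpha x^\mu)\,,
\end{equation}
the Lagrangian is
\begin{equation}
L=-h^{-1}\left(\sqrt{P(h)}-J\right).
\label{L}
\end{equation}
The function $J$ is the density of source charge on the probe. In this subsection $J\neq0$.

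Take a stationary solution on a cosmological background, and a point at which $\nabla h_1\ne0$. The following argument uses only three properties of (\ref{L}): $P$ is a polynomial, $P(0)=J^2$, and $J$ is independent of $\pd z$.

Put $\zeta=0$ and let $v$ be the value of $\nabla h_1$ at the point. Then $\Em=0$. The derivative of $P$ with respect to $\pd z$ is divisible by $h$, so $\pi^\alpha(v)$ is a polynomial divided by $\sqrt P$. Hence
\begin{equation}
h^2E(v)=|v|^2\left(\sqrt P-J\right)+h\,P_1(h)\,P^{-3/2}\,,
\end{equation}
where $P_1$ is a polynomial with time-independent coefficients. On an interval of $h$ we obtain
\begin{equation}
J\,P^{3/2}=P^2+|v|^{-2}\,h\,P_1\,.
\label{irr}
\end{equation}
Thus $\sqrt P$ agrees there with a rational function $R$. Since $R^2=P$, the function $R$ is a polynomial. Equation (\ref{irr}) becomes a polynomial identity, and at $h=0$ it gives $JR(0)^3=R(0)^4$. As $R(0)^2=J^2\neq0$, we conclude that
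\begin{equation}
P=R^2\,,\qquad R(0)=J\,,\qquad R>0\ \mbox{ on the interval}.
\label{square}
\end{equation}

Now use the $x^\mu$ as coordinates on the probe, so that $J=\pm1$ and
\begin{equation}
P=\det(1+hQ)\,,\qquad Q^{ab}=\pd_\mu z^a\pd^\mu z^b\,.
\end{equation}
The symmetric matrix $Q$ has at most one negative eigenvalue. By (\ref{square}) its nonzero eigenvalues have even multiplicity, so none is negative. They are the values of $\tan^2\theta_i$, where the $\theta_i$ are the angles between probe and source at $h=1$. The polynomial $R$ has no zero for $h\ge0$, and hence $J>0$.

Next consider a force-free probe, which need not be stationary. Equation (\ref{L0}) says that $\sqrt P$ is linear in $h$ with constant term $J$. By the same reasoning $J=1$ and $Q=\lambda\Pi$, where $\lambda\ge0$ and $\Pi$ is an orthogonal projector of rank two. Then $\pd z$ has rank at most three, so $\Em=0$ and the M5-brane constraint holds. We find
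\begin{equation}
L=-\lambda\,,\qquad
\frac{\pd L}{\pd(\pd_\mu z)}=-\sqrt P\,(1+hQ)^{-1}\pd^\mu z
=-\left[\Pi+(1+h\lambda)(1-\Pi)\right]\pd^\mu z\,.
\end{equation}
The momentum is independent of $h$ exactly when $\lambda(1-\Pi)\pd_\mu z=0$. The conditions (\ref{L0}) and (\ref{pi0}) therefore become
\begin{equation}
Q^{ab}\pd_\mu z^b=\tfrac12({\rm tr}\,Q)\,\pd_\mu z^a\,,\qquad \Box z^a=0\,.
\label{main1}
\end{equation}
In the other direction, the first equation gives $Q^2=\frac12({\rm tr}\,Q)Q$, which returns $Q=\lambda\Pi$.

For a static M2- or D3-brane, $Q$ has the same rank as $\pd z$, and this rank is at most three. So (\ref{square}) already implies the first equation of (\ref{main1}). The equation of motion then reduces to the second.

\result{1} On one cosmological background, a static solution has $J>0$ and pairwise equal angles at every point with $J\neq0$ and $\nabla h_1\ne0$. A probe with $J\neq0$, static or not, is force-free if and only if $J>0$ and (\ref{main1}) holds. A static M2- or D3-brane with $J\ne0$, on which $\nabla h_1\neq0$ on a dense set, is a solution if and only if it is force-free.

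\medskip
The system (\ref{main1}) can be integrated locally. Where $\lambda>0$, the map $z(x)$ has rank two. Write its image as $Y(y,\bar y)$, with $y$ an isothermal complex coordinate. The first equation of (\ref{main1}) becomes $\pd_\mu y\,\pd^\mu y=0$, and then
\begin{equation}
\Box z=Y_y\,\Box y+Y_{\bar y}\,\Box\bar y+2\,Y_{y\bar y}\,\pd_\mu y\,\pd^\mu\bar y\,.
\end{equation}
The last term is normal to the surface and the first two are tangent to it. Hence
\begin{equation}
z=Y\big(y(x),\bar y(x)\big)\,,\qquad Y_{y\bar y}=0\,,\qquad \Box y=\pd_\mu y\,\pd^\mu y=0\,.
\label{hm}
\end{equation}
Thus $Y$ is an arbitrary minimal surface in Z, and $y$ is an arbitrary harmonic morphism from X to ${\mathbb C}$ (see \cite{BW} for this notion). A static example is $y=x^1+ix^2$. For $p\ge3$, a moving one is $y=(x^1+ix^2)/(t-x^3)$.

On an open set with $\lambda=0$ and $dz\ne0$, the one-forms $dz^a$ are null and mutually orthogonal, hence proportional. Then $z=Y(y)$ for an arbitrary curve $Y$ and a real function $y$ with $\Box y=\pd_\mu y\,\pd^\mu y=0$. These are waves moving at the speed of light.

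\subsection{A curved probe $p_s$-brane on a cosmological $p_r$-brane background}
\label{sec:B}

We turn to an M2-brane on an M5 background and the reverse. We also include the points of a like brane at which $J=0$. In all these cases
\begin{equation}
L=-h^{-m/2}\sqrt{P(h)}\,,\qquad m=\gamma\,(p_s+1)<p_s+1\,.
\end{equation}
The values of $m$ are 1, 4 and 2, respectively. For like branes the term $h^{-1}J$ must be kept when varying $\pd x^\mu$, but it does not contribute to variations of $z$ at these points.

Take a pulled point of a static solution, with $v$ as in the definition. Here $\Em(v)=0$, because $*_{\Zs}dh_1$ has no time component. Since $\pi^\alpha(v)=L\,h\,G^{\alpha\beta}\,v\cdot\pd_\beta z$, the equation $E(v)=0$ reads
\begin{equation}
(v\cdot\nabla h_1)\,\frac{L'}{L}=h\,G^{ij}(h)\;v\cdot\pd_i\pd_jz\,,
\label{pull}
\end{equation}
where $i,j$ are spatial indices. It holds on an interval and hence, by analyticity, for all $h>0$.

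Let $h\to0$. The right-hand side stays bounded, because the spatial block obeys $G(h)\ge h\,G(1)$ for $h\le1$. The polynomial $P$ has a zero of order $r=\dim(T\cap\Zs)$, so
\begin{equation}
\frac{L'}{L}=\frac{r-m}{2h}+O(1)\,.
\end{equation}
Therefore $r=m$, whatever the curvature of the probe.

For a force-free probe, (\ref{L0}) gives $P\propto h^m$. The coefficient of $h^{p_s+1}$ in $P$ vanishes, so $\pd z$ has rank at most $p_s$ and $\Em=0$. By (\ref{pi0}), $hG(h)^{-1}\pd z$ is independent of $h$. Rescale so that $h=1$ lies in the interval, and put $A=G(1)^{-1}G'$. We obtain
\begin{equation}
h\left[1+(h-1)A\right]^{-1}A=A\,,\qquad\mbox{that is,}\qquad A^2=A\,.
\end{equation}
So $T$ is the orthogonal sum of $\ker A$ and ${\rm im}\,A$. The rank of $A$ is $m$, because $P\propto h^m$.

On $\ker A$ the form $G'$ vanishes, so $\ker A\subset\Xs$. On ${\rm im}\,A$ we have $G(1)=G'$, so this space is spacelike, and $\ker A$ contains a timelike vector. For $u\in{\rm im}\,A$ we have $G(0)u=0$. The X-component of $u$ is thus null and orthogonal to that timelike vector, and it must vanish. Hence
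\begin{equation}
T=(T\cap\Xs)\oplus(T\cap\Zs)\,,\qquad\dim(T\cap\Zs)=m\,.
\label{prod}
\end{equation}

Conversely, suppose that (\ref{prod}) holds. Then $G$ is block diagonal, and both $L$ and $\delta L=\frac12L\,{\rm tr}(G^{-1}\delta G)$ are independent of $h$. For like branes $\delta J=0$, because $\pd x^\mu$ has corank two. The M5-brane constraint holds because the pullback of $\Omega(\Xs)$ on the M2 background, or of any four-form along Z on the M5 background, vanishes for dimensional reasons. If (\ref{prod}) holds on an open set, the probe is locally a product, and $E_0=0$ says that both factors are extremal.

\result{2} On one cosmological background, a static solution has $\dim(T\cap\Zs)=m$ at every pulled point. The force-free probes are locally the products of an extremal timelike submanifold of X with an $m$-dimensional minimal submanifold of Z. For like branes, these statements refer to points and open sets, respectively, on which $J=0$.

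\medskip
For an orthogonal intersection $\bar p=p_s-m=(p_r+1)(p_s+1)/(D-2)-1$. This is the rule of \cite{UY,Tseytlin}, now established for curved probes.

\subsection{A probe D$p_s$-brane with flux on a cosmological D$p_r$-brane background}
\label{sec:C}

We now allow an arbitrary gauge field. With $\bar g$ the induced metric,
\begin{equation}
L=-e^{-\phi}\sqrt{-\det(\bar g+F)}+h^{-1}J\,,\qquad J=\left[\Omega(\Xs)\wedge e^F\right],
\label{DBI}
\end{equation}
where $p_s-p_r$ is even and $p_s\le8$. We first bring this to the form (\ref{L}).

\subsubsection{The Lagrangian in terms of angles}

For an ordered set $I$ of spacetime indices, let $j^I=[dx^I\wedge e^F]$. For a diagonal metric $g$,
\begin{equation}
\det(\bar g+F)=\det g\;\det\begin{pmatrix}F&(\pd x)^{\rm T}\\-\pd x&g^{-1}\end{pmatrix}
=\sum_I\Big(\prod_{M\in I}g_{MM}\Big)(j^I)^2\,.
\label{CB}
\end{equation}
The last step expands in the diagonal entries of $g^{-1}$. Each minor that occurs is antisymmetric, with Pfaffian $\pm j^I$.

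Using flat gamma matrices, define
\begin{equation}
\hat\jmath=\sum_Ij^I\,\Gamma_I\,,\qquad \psi=\hat\jmath\;\Gamma_{\Xs}^{-1}=\psi_0+\psi_2+\cdots+\psi_{10}\,,
\end{equation}
where $\Gamma_{\Xs}=\Gamma_0\cdots\Gamma_{p_r}$ and $\psi_k$ has degree $k$. Then $\psi_0=J$. In general $\psi^K=\pm j^I$, where $K$ is the symmetric difference of $I$ and the index set of X. After multiplication by $e^{-2\phi}$, the term $I$ of (\ref{CB}) carries the power $h^{|K|/2-2}$. Also, $0\in I$ exactly when $0\notin K$. So (\ref{DBI}) takes the form (\ref{L}), with
\begin{equation}
P(h)=\sum_{k=0}^5h^k\,\langle\psi_{2k},\psi_{2k}\rangle\,.
\label{Ppsi}
\end{equation}
The inner product is the Lorentzian one, with $\langle\Gamma_{12},\Gamma_{12}\rangle=1$. Thus $L$ is invariant under conjugation of $\psi$ by ten-dimensional Lorentz transformations, although the background is not.

Fix a point, rescale so that $h=1$ is an allowed value there, and put $\rho=\sqrt{P(1)}$. The matrix $\hat\jmath/\rho$ is the one that appears in the $\kappa$-symmetry condition $\varepsilon_1=\rho^{-1}\hat\jmath\,\varepsilon_2$ (Eqs.~(3.2) and (3.3) of \cite{MS}). The sixteen supersymmetries of the static source obey $\varepsilon_1=\Gamma_{\Xs}\varepsilon_2$. Those compatible with the probe at the given point are therefore the solutions of
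\begin{equation}
U\varepsilon_1=\varepsilon_1\,,\qquad U=\psi/\rho\,.
\label{kappa}
\end{equation}
We call them the local supersymmetries. This is an algebraic property of the probe, and does not mean that the cosmological background has Killing spinors.

It is known that flux acts on the $\kappa$-symmetry matrix as a rotation \cite{BKOP}. To see this, bring $F$ to block form in an orthonormal frame of $T$. Then $\hat\jmath$ is a positive multiple of the unit volume element of $T$, multiplied by one factor of the form $1\pm f\,\Gamma\Gamma$ for each block. Each factor is a positive multiple of a spatial rotation, a boost (since $F$ is subcritical) or a null rotation. Hence $U$ lies in the identity component of Spin(1,9).

By the classification of Lorentz transformations, there is an orthonormal frame in which
\begin{equation}
U=\pm\,U_0\prod_{i=1}^4\left(c_i+s_i\,\Gamma_{2i-1}\Gamma_{2i}\right),\qquad
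c_i=\cos\theta_i\,,\quad s_i=\sin\theta_i\,,\quad0\le\theta_i\le\frac\pi2\,.
\label{nf}
\end{equation}
There are two possibilities for $U_0$. It is either a boost $\cosh\chi+\sinh\chi\,\Gamma_0\Gamma_9$, possibly trivial, or a null rotation $1+N$. In the second case $\chi=\theta_4=0$ and $N=k\wedge e$. Here $k$ is null, $e$ is a unit vector orthogonal to $k$, and both are orthogonal to the directions $1,\dots,6$. For a static probe $\psi$ has no time index, and $U_0=1$. Without flux the $\theta_i$ are then the geometric angles.

The factors in (\ref{nf}) involve orthogonal subspaces, and $\langle N,N\rangle=0$. So (\ref{Ppsi}) factorizes:
\begin{equation}
P=\rho^2\left(\cosh^2\chi-h\sinh^2\chi\right)\prod_{i=1}^4\left(c_i^2+h\,s_i^2\right),\qquad
J=\pm\rho\cosh\chi\prod_{i=1}^4c_i\,.
\label{fact}
\end{equation}

\subsubsection{Time-independent probes on one background}

The three properties used to derive (\ref{square}) hold for (\ref{DBI}). So (\ref{square}) holds for a stationary solution wherever $J\ne0$ and $\nabla h_1\ne0$.

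A boost would give $P$ a simple positive root, and therefore $\chi=0$. The other roots, $-\cot^2\theta_i$, must have even multiplicity. Since $R$ has no zero for $h\ge0$, we have $J>0$, and the sign in (\ref{nf}) is positive. Thus
\begin{equation}
U=e^{\theta(\Gamma_{12}+\Gamma_{34})}\,e^{\theta'(\Gamma_{56}+\Gamma_{78})}
\qquad\mbox{or}\qquad
U=e^{\theta(\Gamma_{12}+\Gamma_{34})}\,(1+N)\,.
\label{four}
\end{equation}
These elements fix the spinors that satisfy $(\Gamma_{12}+\Gamma_{34})\varepsilon_1=0$ together with $(\Gamma_{56}+\Gamma_{78})\varepsilon_1=0$ or $k^M\Gamma_M\varepsilon_1=0$, respectively. In each case the two conditions are commuting and independent half projections. They leave four of the sixteen components.

More can be said at a pulled point of a static probe, where $J$ may vanish. Choose the axis $z^n$ along $v$. Every nonzero $j^I$ contains the index $t$ and omits $z^n$. Hence $\psi_8$ has at most one component, formed from the other eight indices.

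Consider the Gauss law, $w=(0,dt)$. This variation changes only those $j^I$ that omit $t$, and these vanish. So $\pi^\alpha(w)=0$ everywhere on the probe, and the Gauss law is $\Em=0$. By (\ref{mag}) it says that
\begin{equation}
(v\cdot\nabla h_1)\,\psi_8=0\,.
\end{equation}
By (\ref{nf}), at least one angle is zero. If $J\neq0$, it follows from (\ref{four}) that the angles are $(\theta,\theta,0,0)$.

If $J=0$, let $r$ be the number of right angles. Equation (\ref{pull}) holds with $hG^{ij}$ replaced by the spatial block of $h^{1/2}(\bar g+F)^{-1}$. This matrix is again bounded as $h\to0$. Indeed, the spatial block obeys $\bar g(h)\ge h^{1/2}\bar g(1)$ for $h\le1$, and for antisymmetric $F$ the norm of $(\bar g+F)^{-1}$ is at most that of $\bar g^{-1}$. From (\ref{fact}), $L'/L=(r-2)/(2h)+O(1)$. Hence $r=2$.

\result{3} Let a stationary D-brane solve its equations on one cosmological background.
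\begin{itemize}
\item[(a)] At every point with $J\ne0$ and $\nabla h_1\neq0$, the element $U$ has the form (\ref{four}). There are at least four local supersymmetries.
\item[(b)] If the brane is static, its angles at every pulled point are $(\theta,\theta,0,0)$ or $(\pi/2,\pi/2,\theta,0)$.
\end{itemize}

For a parallel or orthogonal probe without flux, all angles are $0$ or $\pi/2$. Part (b) then leaves the parallel like brane and the rule $p_r+p_s-2\bar p=4$ of \cite{UY}. The probe is not assumed to be flat. The D7-brane described at the beginning of this section escapes because none of its points is pulled.

\subsubsection{Force-free probes}

We now drop all restrictions on the time dependence. Equation (\ref{L0}) says that $\sqrt P$ is linear in $h$ with constant term $J$. By (\ref{fact}), this requires $\chi=0$ and angles $(\theta,\theta,0,0)$. Writing $c=\cos\theta$ and $s=\sin\theta$, we have $\sqrt P=\rho(c^2+hs^2)$, so $J=\rho c^2$. This fixes the sign in (\ref{nf}) when $c\ne0$. When $c=0$ the sign is absorbed by exchanging two axes. Therefore
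\begin{equation}
\psi=\rho\,u\,(1+N)\,,\qquad u=(c+s\,\Gamma_{12})(c+s\,\Gamma_{34})\,,\qquad L=-\rho s^2\,,
\label{cand}
\end{equation}
where $N$ may vanish. The expression (\ref{mag}) contains only components $\psi^K$ with $|K|=8$ or $10$. These vanish in (\ref{cand}), so $\Em=0$.

It remains to impose $\pi'=0$. Since $U$ stays in the spin group, every variation of $\pd x$ and $F$ has the form
\begin{equation}
\delta\psi=\left(\delta\rho/\rho+b\right)\psi
\end{equation}
for a bivector $b$. The first term changes $L$ by $-s^2\delta\rho$, which is independent of $h$. Let W be the span of the directions $1,\dots,4$. We split $b$ according to the number of its legs in W.

\emph{One leg in} W. Only components of $\psi$ with an odd number of W-indices are changed. These vanish in (\ref{cand}), so $\delta P=\delta J=0$.

\emph{Two legs in} W. Only $u$ is changed. Every element of Spin(4) satisfies
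\begin{equation}
u_0\,u_{1234}=u_{12}u_{34}-u_{13}u_{24}+u_{14}u_{23}\,,
\end{equation}
as is seen from its normal form. Linearizing at (\ref{cand}) gives
\[
cs\,(\delta u_{12}+\delta u_{34})=s^2\delta u_0+c^2\delta u_{1234}\,.
\]
Hence
\begin{eqnarray}
\delta P&=&2\rho^2\left[c^2\delta u_0+h\,cs\,(\delta u_{12}+\delta u_{34})+h^2s^2\delta u_{1234}\right]\nonumber\\
&=&2\rho^2\,(c^2+hs^2)\,(\delta u_0+h\,\delta u_{1234})\,.
\end{eqnarray}
Since $\delta J=\rho\,\delta u_0$, we obtain $\delta L=-\rho\,\delta u_{1234}$, which is independent of $h$.

\emph{No leg in} W. The factor $1+N$ changes by $b+bN$. The scalar part of this change is $-\langle b,N\rangle$. Its bivector part is $b+\frac12[b,N]$, and $[b,N]$ is orthogonal to $N$. Thus
\begin{equation}
\delta\sqrt P=\rho\,(c^2+hs^2)(h-1)\,\langle b,N\rangle\,,\qquad
\delta J=-\rho\,c^2\,\langle b,N\rangle\,,
\end{equation}
which gives $\delta L=-\rho\,[c^2+(h-1)s^2]\,\langle b,N\rangle$.

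Adding the contributions, we find
\begin{equation}
\delta L'=-\rho\,s^2\,\langle b,N\rangle\,.
\label{key}
\end{equation}
So $\pi'=0$ if $s=0$ or $N=0$.

For the converse we must check that enough bivectors $b$ arise from actual variations. Regard $\hat\jmath$ as a sum of multivectors. The variation (\ref{var}) acts on it as
\begin{equation}
\delta\hat\jmath=(v\wedge{}+\iota_\zeta)\,\iota_\xi\,\hat\jmath\,.
\end{equation}
If $\zeta$ is the metric dual of $v$, the first operator is left multiplication by $v^M\Gamma_M$.

For a tangent vector $\tau$ and any form $\omega$ we have $[\iota_\tau(\omega\wedge e^F)]=0$, because the probe supports no form of degree $p_s+2$. This says that $\tau\wedge\hat\jmath=-\iota_{(\iota_\tau F)}\hat\jmath$. Taking $\xi=\tau^\flat-\iota_\tau F$, where $\tau^\flat$ is the metric dual of $\tau$, therefore gives $\iota_\xi\hat\jmath=\tau^M\Gamma_M\,\hat\jmath$.

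Thus $b=v\wedge\tau$ occurs for every vector $v$ and every $\tau\in T$. Choose $\tau$ timelike. If $N\neq0$, then $\tau\cdot k\ne0$, and
\begin{equation}
\langle v\wedge\tau,N\rangle=(v\cdot k)(\tau\cdot e)-(v\cdot e)(\tau\cdot k)
\end{equation}
is nonzero for some $v$. By (\ref{key}), $\pi'=0$ requires $s=0$ or $N=0$.

In both cases $P>0$ for all $h>0$, and the computations above hold for all these $h$. This completes the classification.

\result{4} For a D$p_s$-brane with $p_s\le8$, of arbitrary shape, motion and flux, the following are equivalent.
\begin{itemize}
\item[(i)] It is force-free.
\item[(ii)] It solves its equations on every background (\ref{h}).
\item[(iii)] It solves the Dirac--Born--Infeld equations in flat space, and at each point there is an orthonormal frame in which
\begin{equation}
U=e^{\theta(\Gamma_{12}+\Gamma_{34})}\quad(0\le\theta\le\pi/2)\qquad\mbox{or}\qquad U=1+k\wedge e\,.
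\label{eight}
\end{equation}
\end{itemize}
The frame and the parameters in (\ref{eight}) may vary along the brane. There are at least eight local supersymmetries at each point.

\medskip
For static probes a weaker hypothesis suffices. Suppose that $\pd z$ has rank less than $n$ everywhere. Suppose also that, on one cosmological background, the probe remains a solution under all small translations in Z.

For $0\neq v\in\Zs$ orthogonal to $\pd_\alpha z$, Eq.~(\ref{split}) reduces to
\[
E_0(h;v)+L'\,v\cdot\nabla h_1=0\,,
\]
and it holds for all $h>0$. The translations produce two different values of $v\cdot\nabla h_1$, so $L'=0$. As $N=0$ for a static probe, (\ref{cand}) gives (\ref{eight}). The force then vanishes, the equations of motion reduce to $E_0=0$, and the probe is force-free.

\subsection{Examples and comments}
\label{sec:D}

\emph{The time dependence is essential in Result 3(a).} On a static background, take a like brane with $p\ge1$, $F=0$ and $z=z(x^1)$. Its equations are the ordinary differential equations that follow from
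\begin{equation}
L=-h(z)^{-1}\left(\sqrt{1+h(z)\,|\pd_1z|^2}-1\right).
\end{equation}
This Lagrangian is regular, so there is a local solution for all initial values of $z$ and $\pd_1z$. If $\pd_1z\ne0$, there is exactly one nonzero angle, and (\ref{kappa}) has no nonzero solution. Such a probe exists on the static background, and is excluded as soon as $\beta_0\neq0$.

\emph{The number four in Result 3(a) is optimal.} Take D4-branes with $h_1$ even in $z^5$. Let the probe be a static graph of a map ${\mathbb C}^2\to{\mathbb C}^2$ in the plane $z^5=0$, with $F=0$. Let $\omega_x$ and $\omega_z$ be the two K\"ahler forms. Wirtinger's inequality for the metric $dx^2+h\,dz^2$ gives
\begin{equation}
-L\,d^4x\ \ge\ \omega_x\wedge\omega_z+\tfrac12\,h\,\omega_z\wedge\omega_z\,,
\end{equation}
with equality for holomorphic maps. The right-hand side is closed at each fixed $t$, and $L$ is even in $\pd_tz$. Holomorphic graphs therefore satisfy the equations for $z^1,\dots,z^4$. The remaining equations hold because $\pd h_1/\pd z^5=0$ on the probe. The angles are $(\theta,\theta,\theta',\theta')$, and for $0<\theta<\theta'<\pi/2$ there are exactly four local supersymmetries. Linear maps give the Sp(2) configurations of \cite{Abbaspur}.

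\emph{Solutions with flux.} Let $p_s=p_r$ and $J>0$, and work in static gauge. When (\ref{eight}) holds, $\delta L$ can be evaluated in the limit $h\to0$, where
\[
L\to-\tfrac12\,\pd_\mu z\cdot\pd^\mu z-\tfrac14F_{\mu\nu}F^{\mu\nu}\,.
\]
The force-free probes are then precisely the solutions of the linear equations $\Box z=0$ and $\pd^\mu F_{\mu\nu}=0$ that obey the algebraic condition (\ref{eight}). For $F=0$ this reproduces Sec.~\ref{sec:A}, now for every D$p$-brane considered here.

The null case contains the BIon \cite{CM,Gibbons}, whose equations are known to survive on a static brane background \cite{GKMTZ,Lunin}. It also contains every null Maxwell field on a parallel D3-brane. That null fields solve Born--Infeld theory in flat space goes back to Schr\"odinger \cite{Schr}.

For $p_r\le4$, another family consists of D$(p_r+4)$-branes on $\Xs\times\Sigma$, where $\Sigma\subset\Zs$ is four-dimensional. Let $F$ be any closed self-dual two-form on $\Sigma$. Then (\ref{eight}) holds with W tangent to $\Sigma$. The computation leading to (\ref{key}) gives $\delta L=-\delta\psi_{1234}$, which is minus the variation of the volume element. The probe is therefore force-free exactly when $\Sigma$ is minimal.

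\emph{Force-free does not imply supersymmetric.} For a like D$p$-brane with $2\le p\le6$, take in (\ref{hm}) Enneper's surface,
\begin{equation}
(z^1,z^2,z^3)={\rm Re}\left(y-\frac{y^3}{3}\,,\ i\Big(y+\frac{y^3}{3}\Big)\,,\ y^2\right),\qquad y=x^1+ix^2\,,
\end{equation}
with the other $z^a$ constant. Here $0<\theta<\pi/2$ everywhere, so (\ref{kappa}) is equivalent to
\begin{equation}
\pd_iz^a\,\Gamma_a\Gamma^i\,\varepsilon_1=0\,.
\label{enn}
\end{equation}
This has eight solutions at each point. A Killing spinor of the static background is a function times a constant spinor. For a constant spinor, the left-hand side of (\ref{enn}) is a polynomial in $x^1$ and $x^2$. The coefficient of $x^1$ is $2\,\Gamma_{z^3}\Gamma^{x^1}\varepsilon_1$, which vanishes only for $\varepsilon_1=0$. So this exact force-free solution breaks all supersymmetries, even when $\beta_\mu=0$.

\emph{Supersymmetric does not imply force-free.} A flat probe with four right angles admits eight supersymmetries, but it has $L=-\rho h$ and violates (\ref{L0}). The Gauss law that excludes it at pulled points is the probe form of the Hanany--Witten effect \cite{HW}.

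\section{Conclusion and Discussion}
\label{sec:c}

We have extended the analysis of \cite{UY} from flat orthogonal probes to probes of arbitrary shape and, for D-branes, of arbitrary flux.

On a single cosmological background, the equations of a time-independent probe hold for a range of values of the warp factor. This yields the pointwise intersection rules of Results 1--3. In particular, a stationary D-brane has at least four local supersymmetries wherever it carries the source charge and $\nabla h_1\neq0$. The same conclusion fails on a static background.

Probes that feel no force are classified by Results 1, 2 and 4, with no restriction on their motion. What characterizes them is the flat-space equation together with an algebraic condition at each point. The preserved spinors are free to rotate along the brane, and this is why non-supersymmetric solutions appear. The distinction between local and global supersymmetry is familiar from work on black hole microstates \cite{maze}, where local supersymmetry is a principle of construction. Here it is derived from the bosonic equations.

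Several questions remain. On a single background, Result 3(b) allows a third angle next to two right angles. It vanishes if the probe can be translated in Z, but we have not determined whether it can be nonzero for the functions (\ref{h}). Nor have we classified the solutions that have $J=0$ and are nowhere pulled. We have not included the three-form of the M5-brane, or treated Neveu--Schwarz branes beyond what follows from S-duality in type IIB. Finally, our analysis concerns the probe equations only. The stability of the non-supersymmetric solutions and their backreaction are open.

\end{document}
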